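\documentclass[letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,natbib,enumitem}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Null}{\mathcal{H}_0}
\newcommand{\hS}{\hat{\mathcal{S}}}
\newcommand{\bX}{\bm X}
\newcommand{\tX}{\widetilde{\bm X}}
\newcommand{\bY}{\bm Y}
\newcommand{\Pow}{\operatorname{Pow}}

\title{Derandomizing Without Loss:\\ A Rao--Blackwell Theorem for Variable Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knockoffs and many other variable selection methods are randomized. Existing
ways of derandomizing them may weaken the error guarantee or lower the power.
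We prove that neither cost is necessary. In the Gaussian linear model, and more
generally in continuous exponential families, every selection procedure that is
not a function of the sufficient statistic is inadmissible: a deterministic
procedure makes stochastically fewer false discoveries and stochastically more
true discoveries at every parameter value. The comparison holds in finite
samples and covers the false discovery rate, the false discovery exceedance and
the $k$ family-wise error rate at once. The most powerful such improvement is
unique and is automatically deterministic. The statement is false for one-sided
hypotheses. In the model-X setting with continuous covariates, in any dimension,
every procedure is dominated by a deterministic one under all response models
with at least one null variable. For Lasso knockoffs, the gain can be made
strict under every positive response density with a null and a non-null
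variable. The improvements are defined through infinite linear programs. For the
per family error rate in linear models we also give a simple algorithm, whose
power gain is bounded below in terms of the run-to-run variability of the base
procedure.
\end{abstract}

\section{Introduction}

The knockoff filter \citep{bc15,cfjl18} compares each covariate with a synthetic
control and turns the comparison into a selection with finite-sample error
control. The controls are not determined by the data, so two analysts who use
the same method on the same sample may report different variables. The same is
true of sample splitting, of the cross-validated Lasso, and of stability
selection with finitely many subsamples \citep{mb10}.

\citet{rwc20} proposed to run knockoffs many times and keep the variables
selected in a fraction $\eta$ of the runs. If one run makes at most $v$ false
discoveries on average, their procedure makes at most $v/\eta$, and fewer under
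shape assumptions. They closed with three questions. Can a gain in power be
proved? Can other base procedures be handled? Can one control the false
discovery rate (FDR) or the false discovery exceedance (FDX)? \citet{rb24}
obtained FDR control by averaging e-values, but their procedure can be less
powerful than a single run.

Behind these questions lies a more basic one: \emph{does removing the randomness
have a statistical cost?} For estimation under convex loss the Rao--Blackwell
theorem says that it does not, since one may average the estimator given a
sufficient statistic. That argument does not apply here. An average of sets is
not a set, and rounding it can destroy an error guarantee.

\paragraph{An overview of the results}
We show that there is no statistical cost. This answers the three questions at
the level of what can be achieved.
\begin{itemize}
\item In continuous exponential families, every randomized procedure is
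  dominated by a deterministic one, for all the usual error rates and all
  parameter values simultaneously (Theorem~\ref{thm:main}). In particular,
  fixed-X knockoffs with Lasso statistics is inadmissible.
\item In the model-X setting, the same domination holds with no model for the
  response, provided that some variable is null (Theorem~\ref{thm:mx}). For
  Lasso knockoffs the power can be strictly increased under all positive response
  densities at once (Theorem~\ref{thm:strict}).
\item The gain can be substantial. Section~\ref{sec:gain} gives an example where
  power rises from $0.41$ to $0.51$ with no increase in any error rate. It also
  gives an explicit algorithm for the per family error rate (PFER) that replaces
  $v/\eta$ by $v$.
\end{itemize}
We do not give an efficient algorithm for the general improvement.

\section{A framework for lossless derandomization}
\label{sec:framework}

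\paragraph{Selection procedures}
We observe data $Z$ whose law $P$ has a density with respect to a fixed
$\sigma$-finite measure $m$. Each $P$ determines a set
$\Null(P)\subset[p]:=\{1,\ldots,p\}$ of null variables. A \emph{procedure} is a
Markov kernel
\[
K(A\mid z)=\p(\hS=A\mid Z=z),\qquad A\subset[p],
\]
and we identify procedures that agree $m$-almost everywhere. A procedure is
\emph{deterministic} if $K$ takes only the values $0$ and $1$. Write
\[
V(A)=|A\cap\Null|,\qquad T(A)=|A\setminus\Null|
\]
for the numbers of false and true discoveries, and $V,T$ for their values at
$\hS$. Expectation under the law $P$ and the procedure $K$ is written $\E_P^K$.

\paragraph{Domination}
Call a loss $g(V,T)$ \emph{monotone} if it is non-decreasing in $V$ and
non-increasing in $T$.

\begin{definition}
$K'$ \emph{dominates} $K$ at $P$ if $\E_P^{K'}g(V,T)\le\E_P^Kg(V,T)$ for every
monotone loss $g$.
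\end{definition}

With $\mathrm{FDP}=V/\max(V+T,1)$, the losses
\[
V,\qquad \one\{V\ge k\},\qquad \mathrm{FDP},\qquad
\one\{\mathrm{FDP}>\gamma\},\qquad -T,\qquad \one\{T<k\}
\]
are all monotone. Thus $K'$ inherits every bound that $K$ has on the PFER, the
$k$ family-wise error rate ($k$-FWER), the FDR and the FDX. Its number of true
discoveries is stochastically at least that of $K$.

\paragraph{The optimal improvement}
Fix a prior $\Lambda$ on a family $\{P_\theta\}$ and a bounded utility $U$, and
put
\[
\Pow(K)=\int\E_\theta^K\,U(\hS,\theta)\,\Lambda(\mathrm d\theta).
\]
Unless stated otherwise, $U=T$. Given a base procedure $K$ and a class
$\mathcal P$ of distributions, consider the program
\begin{equation}\label{eq:lp}
\begin{array}{ll}
\text{maximize}&\Pow(K')\\
\text{subject to}&K'\text{ dominates }K\text{ at every }P\in\mathcal P.
\end{array}
\end{equation}
The prior only chooses among improvements, and the guarantees hold whether or
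not it is accurate. The program ranges over all randomized procedures. We shall
see that its solution is nevertheless deterministic.

\begin{lemma}\label{lem:lp}
Program \eqref{eq:lp} has a solution. If every solution is deterministic, then
the solution $K^*$ is unique. In that case, let $K_1,K_2,\ldots$ satisfy
\[
\liminf_M\Pow(K_M)\ge\Pow(K^*),\qquad
\limsup_M\E_P^{K_M}g\le\E_P^Kg
\]
for all $P\in\mathcal P$ and all monotone $g$. Then the outputs of $K_M$ and
$K^*$ agree with probability tending to one, under every $P\ll m$.
\end{lemma}

\begin{proof}
The procedures form a convex, weak$^*$ compact subset of $L^\infty(m)^{2^p}$.
The maps $K'\mapsto\E_P^{K'}g$ and $K'\mapsto\Pow(K')$ integrate $K'$ against
$L^1(m)$ functions, so they are linear and continuous. The feasible set is
therefore convex and compact, and it contains $K$. This gives existence. The
midpoint of two distinct solutions would be a solution that is not
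deterministic, which gives uniqueness. Every cluster point of $(K_M)$ is a
solution, so $K_M\to K^*$. The probability of agreement is
$\sum_A\E_P[K_M(A\mid Z)K^*(A\mid Z)]$, which tends to
$\sum_A\E_P[K^*(A\mid Z)^2]=1$.
\end{proof}

Two analysts who solve \eqref{eq:lp} accurately enough, by any methods and with
any seeds, will thus report the same set with high probability.

Our proofs use one operation. Suppose that $K(A\mid z)$ and $K(B\mid z)$ are
both at least $|\delta(z)|$. To \emph{transfer $\delta$ from $A$ to $B$} is to
subtract $\delta(z)$ from the first and add it to the second. The function
$\delta$ may take either sign. The resulting procedure $K'$ obeys
\begin{equation}\label{eq:transfer}
\E_P^{K'}g-\E_P^Kg=\big\{g(V(B),T(B))-g(V(A),T(A))\big\}\,\E_P\,\delta(Z).
\end{equation}
If $K$ is not deterministic, there are $A\ne B$ and $\varepsilon>0$ such that
\begin{equation}\label{eq:E}
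E=\{z:K(A\mid z)\ge\varepsilon,\ K(B\mid z)\ge\varepsilon\}
\quad\text{has}\quad m(E)>0.
\end{equation}
Any bounded $\delta$ that vanishes outside $E$ can then be transferred after
rescaling.

\paragraph{Connections to earlier work}
Other ways of aggregating knockoff runs appear in \citet{nguyen20} and
\citet{blain23}. Conditional calibration \citep{fl22} enlarges the selection of
a given knockoff run \citep{lfl22} or of the e-value aggregate \citep{lr24}.
\citet{ramdas26} averages runs into fractional allocations and controls a
fractional version of the FDR. None of these works shows that a deterministic
selection can match the power of the base procedure at every distribution.

In decision theory, randomization can be eliminated for convex losses
\citep{blackwell47,hl50}, for finitely many atomless distributions
\citep{dww51}, for monotone one-parameter problems \citep{kr56}, and for a
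single test in an exponential family \citep{birnbaum55,mt67}. \citet{cs05} study
complete classes for multiple tests under additive losses. \citet{rosset22}
derive non-randomized optimal procedures for exchangeable simple hypotheses,
where the constraints are finite in number. Program \eqref{eq:lp} has a
continuum of constraints, and its losses do not split over hypotheses.
Perturbing a kernel on translates of a set of positive measure is an idea from
the study of densities with given marginals \citep{gkrs91,km13}. Our route from
extremality to uniqueness follows \citet{km13}. The new point is that the
perturbation can be chosen so that \eqref{eq:transfer} has the right sign for
all parameters and all monotone losses together.

\paragraph{Comparison with fixing the seed}
One can make an algorithm look deterministic by reading its seed from the order
of the rows, or from the direction of the residual vector. This leaves the
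arbitrariness in place and gains no power. Our procedures depend only on the
sufficient statistic in Section~\ref{sec:linear}, and only on the unordered
sample in Section~\ref{sec:mx}. In Section~\ref{sec:linear} the statistic is
complete, so a deterministic function of it cannot imitate a randomized
procedure at all parameter values.

\paragraph{Two base procedures}
Given knockoffs $\tX$, let $\hat b$ minimize
$\frac12\|\bY-[\bX\ \tX]b\|^2+\lambda\|b\|_1$ for a fixed $\lambda>0$. The Lasso
coefficient difference (LCD) is $W_j=|\hat b_j|-|\hat b_{j+p}|$. For an integer
$v\ge1$, \emph{$v$-knockoffs} \citep{js16} selects $\{j:W_j>\tau\}$, where
$\tau$ is the magnitude of the $v$-th most negative $W_j$, and $\tau=0$ if fewer
than $v$ are negative. \emph{Knockoff+} at level $\alpha$ \citep{bc15} selects
$\{j:W_j\ge\tau\}$, where $\tau$ is the smallest nonzero $|W_k|$ such that
$1+\#\{j:W_j\le-\tau\}\le\alpha\,\#\{j:W_j\ge\tau\}$. It selects nothing if
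there is no such value.

\section{Theoretical guarantees: linear models and exponential families}
\label{sec:linear}

Let $Z\in\R^d$ have Lebesgue density
\begin{equation}\label{eq:expfam}
h(z)\exp\{\theta^\top z-\psi(\theta)\},\qquad\theta\in\Theta,
\end{equation}
where $\Theta\subset\R^d$ is open and nonempty. Take
$m(\mathrm dz)=h(z)\dd z$. Variable $j$ is null when $\theta\in N_j$. We assume
that each $N_j$ is a finite union of proper linear subspaces of $\R^d$. To rule
out redundant hypotheses, we also assume that $\one_{N_1},\ldots,\one_{N_p}$ are
linearly independent as functions on $\Theta$.

The main example is $\bY\sim\mathcal N(\bX\beta,\sigma^2I_n)$, with $\bX$ of
rank $p<n$ and $\sigma$ unknown. Here $Z=(\bX^\top\bY,\|\bY\|^2)$,
$\theta=(\beta,-1/2)/\sigma^2$ and $N_j=\{\theta_j=0\}$. By sufficiency, any
algorithm that uses $\bY$ and a seed defines a kernel $K$ on $Z$. Tests of
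disjoint groups of coefficients, all pairwise comparisons of normal means, and
edge selection in Gaussian graphical models with nonsingular sample covariance
also fit.

So does $s$-sparse regression with $p>n$ and $\sigma=1$, if $2s\le n$ and any
$2s$ columns are linearly independent. Take $Z=\bY$ and $\Theta=\R^n$, and let
$N_j$ be the union of the spans of $s$ columns other than $\bX_j$. For
$s$-sparse $\beta$, we have $\bX\beta\in N_j$ exactly when $\beta_j=0$. Linear
independence of the indicators follows by evaluating them at the columns.

\begin{theorem}\label{thm:main}
Let $K$ be any procedure and $\mathcal P=\{P_\theta:\theta\in\Theta\}$. Let
$\Lambda$ give positive mass to each nonempty set of the form
$\{\theta\in\Theta:\Null(\theta)=H\}$.
\begin{enumerate}[label=(\alph*)]
\item Program \eqref{eq:lp} has a unique solution $K^*$, and $K^*$ is
  deterministic. In particular, if $K$ is not deterministic, then $K^*$
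  dominates $K$ at every $\theta$ and $\Pow(K^*)>\Pow(K)$.
\item Suppose that for every $j$ there is a set $A_j\not\ni j$ such that
  \begin{equation}\label{eq:undecided}
  K(A_j\mid Z)\,K(A_j\cup\{j\}\mid Z)>0\quad\text{with positive probability.}
  \end{equation}
  Then some deterministic procedure dominates $K$ at every $\theta$, and has
  strictly larger $\E_\theta T$ at every $\theta$ with a non-null variable.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:fixedx}
Consider fixed-X knockoffs with LCD statistics, where $n>2p$ and $[\bX\ \tX]$
has rank $2p$. Use either $v$-knockoffs, or knockoff+ with $p-1\ge1/\alpha$.
Then a deterministic function of $(\bX^\top\bY,\|\bY\|^2)$ dominates this
procedure at every $(\beta,\sigma)$, and makes strictly more true discoveries on
average whenever $\beta\ne0$.
\end{corollary}

Appendix~\ref{app:fixedx} verifies \eqref{eq:undecided} for these procedures.
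The theorem rests on two lemmas. The first finds, inside any event, a statistic
whose mean is positive when all variables in a given set are non-null and is
zero otherwise.

\begin{lemma}\label{lem:contrast}
Let $m(E)>0$ and $J\subset[p]$. There is a bounded function $\delta$, vanishing
outside $E$, such that $\E_\theta\delta(Z)>0$ if
$J\cap\Null(\theta)=\varnothing$ and $\E_\theta\delta(Z)=0$ otherwise.
\end{lemma}

\begin{proof}
Shrink $E$ so that it is bounded and $h$ is bounded away from zero on it. List
the subspaces that make up the sets $N_j$, $j\in J$, as $L_1,\ldots,L_k$, and
choose $a_l\in L_l^\perp$. For $s\in\{-1,0,1\}^k$ put $a(s)=\sum_ls_la_l$.
Translation is continuous in $L^1$, so for small $r>0$ the set
\[
F=\{z:z+ra(s)\in E\text{ for all }s\}
\]
has positive Lebesgue measure. With $w_{\pm1}=1$ and $w_0=-2$, define on $E$
\[
\delta_a(z)=\frac1{h(z)}\sum_s\Big(\prod_{l=1}^kw_{s_l}\Big)\one_F\big(z-ra(s)\big),
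\]
and set $\delta_a=0$ elsewhere. This function is bounded. Each translate
$F+ra(s)$ lies in $E$, so a change of variables in each term gives
\[
\E_\theta\delta_a(Z)=e^{-\psi(\theta)}
\prod_{l=1}^k\big\{2\cosh(r\,a_l^\top\theta)-2\big\}\int_Fe^{\theta^\top z}\dd z.
\]
This is non-negative, and it is zero exactly when some $a_l^\top\theta=0$. Let
$\delta$ be the sum of the functions $\delta_a$ as each $a_l$ runs through a
basis of $L_l^\perp$. Its mean is zero if $\theta$ lies in some $L_l$, and is
positive otherwise.
\end{proof}

The second lemma says that any two selections can be ranked once a suitable set
of variables is known to be non-null.

\begin{lemma}\label{lem:rank}
Any two distinct subsets of $[p]$ can be labeled $A$ and $B$, and a set
$J\subset[p]$ can be chosen, so that
\[
V(B)\le V(A)\quad\text{and}\quad T(B)\ge T(A)
\qquad\text{whenever }J\cap\Null(\theta)=\varnothing,
\]
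with $T(B)>T(A)$ for at least one such $\theta\in\Theta$.
\end{lemma}

\begin{proof}
If the sizes differ, let $B$ be the larger set and $J=A\triangle B$. When $J$
contains no null, $V(B)=V(A)$ and $T(B)-T(A)=|B|-|A|$. Such a $\theta$ exists
because finitely many proper subspaces cannot cover $\Theta$.

If the sizes are equal, then
\[
D(\theta):=T(B)-T(A)=V(A)-V(B)
=\sum_{j\in A}\one_{N_j}(\theta)-\sum_{j\in B}\one_{N_j}(\theta).
\]
By linear independence, $D$ is not identically zero. Among the points with
$D\neq0$, choose $\theta_0$ whose null set is minimal under inclusion. Label the
sets so that $D(\theta_0)>0$, and take $J=[p]\setminus\Null(\theta_0)$. If
$J\cap\Null(\theta)=\varnothing$, then $\Null(\theta)\subseteq\Null(\theta_0)$.
If these two sets are equal, $D(\theta)=D(\theta_0)>0$. Otherwise $D(\theta)=0$
by minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
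(a) Suppose that a solution of \eqref{eq:lp} is not deterministic, and take
$A,B,E$ for it as in \eqref{eq:E}. Choose the labels and $J$ by
Lemma~\ref{lem:rank}, and $\delta$ by Lemma~\ref{lem:contrast}. Scale $\delta$
so that $|\delta|\le\varepsilon$, and transfer it from $A$ to $B$.

If $J$ contains a null, then $\E_\theta\delta=0$ and \eqref{eq:transfer}
vanishes. If not, then $\E_\theta\delta>0$ and the first factor in
\eqref{eq:transfer} is at most zero for every monotone $g$. The new procedure is
therefore feasible. Its value of $\E_\theta T$ is nowhere smaller, and is
strictly larger throughout some nonempty set $\{\theta:\Null(\theta)=H\}$. That
set has positive prior mass, which contradicts optimality. Hence every solution
is deterministic, and Lemma~\ref{lem:lp} gives uniqueness.

(b) For each $j$ take $E_j$ and $\varepsilon_j$ as in \eqref{eq:E} for the pair
$A_j$, $A_j\cup\{j\}$. Apply Lemma~\ref{lem:contrast} to $E_j$ with $J=\{j\}$,
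and scale the result so that $|\delta_j|\le\varepsilon_j/p$. Transfer each
$\delta_j$ from $A_j$ to $A_j\cup\{j\}$. By \eqref{eq:transfer}, the resulting
procedure dominates $K$ and increases $\E_\theta T$ by
$\sum_{j\notin\Null(\theta)}\E_\theta\delta_j$. Now apply (a) to this procedure.
\end{proof}

\subsection{Further consequences}

The map $\theta\mapsto\E_\theta K(A\mid Z)$ is continuous. It therefore suffices
to impose the constraints in \eqref{eq:lp} for the finitely many $\{0,1\}$-valued
monotone losses, and for $\theta$ in a countable dense subset of each set
$\{\theta:\Null(\theta)=H\}$. By Lemma~\ref{lem:lp}, solutions of the programs
with only the first $M$ of these constraints converge to $K^*$.

The proof of (a) also applies to any nonempty feasible set defined by upper
bounds on expected monotone losses. For example, among all procedures with
$\mathrm{FDR}\le\alpha$ at every $\theta$, the one that maximizes $\Pow$ is
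unique and deterministic. Nor is the argument limited to counts of discoveries.

\begin{corollary}\label{cor:loss}
In model \eqref{eq:expfam}, consider any decision problem with finitely many
actions and a real loss that depends on $\theta$ only through $\Null(\theta)$.
For every randomized rule there is a deterministic rule whose risk is no larger
at any $\theta$.
\end{corollary}

\begin{proof}
Merge actions whose losses agree on $\Theta$. Among the rules whose risk is
nowhere larger than that of the given rule, minimize the Bayes risk under
$\Lambda$. A minimizer exists as in Lemma~\ref{lem:lp}. For two distinct actions,
choose $\theta_0$ with a minimal null set among the points where their losses
differ, and let $J=[p]\setminus\Null(\theta_0)$. If the minimizer randomized
between these actions, transferring the function $\delta$ of
Lemma~\ref{lem:contrast} to the action that is better at $\theta_0$ would raise
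the risk nowhere and lower the Bayes risk.
\end{proof}

\subsection{Limits of the theorem}

Continuity of the data is not enough for Theorem~\ref{thm:main}. With one-sided
hypotheses, randomization can be indispensable. The following example adapts an
argument of \citet{lehmann52}.

\begin{proposition}\label{prop:onesided}
Let $Z\sim\mathcal N(\theta,I_2)$, and call $j$ null when $\theta_j\le0$. Let
$K$ ignore the data, selecting both variables with probability
$\alpha\in(0,1)$ and neither otherwise. Then $K$ is the only procedure that has
$\mathrm{FDR}\le\alpha$ and $\E_\theta T\ge\E^K_\theta T$ at every $\theta$.
\end{proposition}

The proof is in Appendix~\ref{app:onesided}. Domination also cannot be
strengthened to hold variable by variable. Return to the nulls $\theta_j=0$ for
$Z\sim\mathcal N(\theta,I_2)$, and let $K$ select $\{1\}$ or $\{2\}$ by a fair
coin. A procedure that dominates $K$ at $\theta=0$ never selects both variables.
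If it also selects each non-null with probability at least $1/2$, then both
probabilities equal $1/2$ whenever $\theta_1\theta_2\ne0$. By completeness it
equals $K$.

\section{Theoretical guarantees: the model-X setting}
\label{sec:mx}

Now $Z=(\bX,\bY)$ consists of $n$ i.i.d.\ pairs $(X_i,Y_i)$, where $X_i\in\R^p$
has a known Lebesgue density $q$. A \emph{response model} is any conditional
density $f(y\mid x)$ with respect to a fixed measure $\nu$. We take $\nu$ to be
Lebesgue measure on $\R$ or counting measure on $\{0,1\}$. Variable $j$ is null
if $Y$ is independent of the $j$-th covariate given the others; equivalently,
some version of $f$ does not depend on the $j$-th coordinate of $x$. Put
$m=\bigotimes_{i=1}^n q(x_i)\dd x_i\,\nu(\mathrm dy_i)$.

Let $\mathcal P$ consist of \emph{all response models with at least one null}.
Outside $\mathcal P$ no false discovery is possible. Domination on $\mathcal P$
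therefore preserves the type-I error guarantees under every response model.

To choose among improvements we use a working model
$f_0(y\mid x^\top\beta)$. For a continuous response, $f_0(\cdot\mid t)$ is the
$\mathcal N(t,1)$ density. For a binary response,
$f_0(1\mid t)=1/(1+e^{-1-t})$. Let $\Lambda$ be a compactly supported prior on
$\beta$ with a nonzero absolutely continuous part, such as a spike-and-slab
prior with a uniform slab. We use the utility
$U(A,\beta)=\sum_{j\in A}\beta_j^2$.

\begin{theorem}\label{thm:mx}
For any $n$, $p$, $q$ and any procedure $K$, program \eqref{eq:lp} has a unique
solution. It is deterministic and does not depend on the order of the
observations. By construction, it dominates $K$ under every response model with
at least one null variable, whether or not the working model is correct.
\end{theorem}

The proof is in Appendix~\ref{app:mx}. It uses a mixed difference in all $p$
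covariates, which has mean zero as soon as one of them is null. Taken alone,
Theorem~\ref{thm:mx} guarantees that nothing is lost on $\mathcal P$. It does
not guarantee a gain there.

\subsection{A strict gain with no model for the response}

One might expect that extra power under one response model must be paid for
under another. For knockoffs this is not so. Write $\xi=(x,y)$ for a single
observation, and consider the following condition.
\begin{quote}
(C) For each $j$ and each $\xi$, there are a set $A\not\ni j$ and points
$\xi_3,\ldots,\xi_n$ such that $K(A\mid\cdot)$ and $K(A\cup\{j\}\mid\cdot)$ are
bounded away from zero on a neighborhood of $(\xi,\xi,\xi_3,\ldots,\xi_n)$.
\end{quote}

\begin{theorem}\label{thm:strict}
Let $q$ be positive and continuous, and let $n\ge2$.
\begin{enumerate}[label=(\alph*)]
\item If $K$ obeys (C), there is a deterministic, order-invariant procedure that
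  dominates $K$ on $\mathcal P$. Its expected number of true discoveries is
  strictly larger under every positive response density with at least one null
  and at least one non-null variable.
\item Suppose that the knockoffs have a positive, jointly continuous conditional
  density given $\bX$, as nondegenerate Gaussian knockoffs do. With LCD
  statistics, (C) holds for $v$-knockoffs if $n\ge4$. It holds for knockoff+ if
  $n\ge\lceil1/\alpha\rceil+4$ and $p>\lceil1/\alpha\rceil$.
\end{enumerate}
\end{theorem}

The proof is in Appendices~\ref{app:strict} and~\ref{app:C}. It uses the fact
that $\chi(\xi_1)\chi(\xi_2)$ has mean $(\E\chi)^2\ge0$ under every model, a
device familiar from unbiased nonparametric tests \citep{lehmann51}. The gain
produced by this proof may be very small.

\section{Evaluating the power gain}
\label{sec:gain}

We turn to two settings in which the gain can be quantified.

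\subsection{All error rates in an orthogonal design}

Let $Z_j\sim\mathcal N(\beta_j,1)$ and $\widetilde Z_j\sim\mathcal N(0,1)$ be
independent. Let $K$ be $v$-knockoffs with the least-squares coefficient
difference $W_j=|Z_j|-|\widetilde Z_j|$. Under $\Lambda$, let the $\beta_j$ be
i.i.d., equal to $0$ with probability $1-\pi$ and to $\pm\mu$ with probability
$\pi/2$ each, where $0<\pi<1$ and $\mu>0$. Write $\p_0$ and $\p_\mu$ for the law
of one coordinate when its coefficient is $0$ or $\mu$.

\begin{proposition}\label{prop:orth}
Let $K^*$ be the solution in Theorem~\ref{thm:main}.
\begin{enumerate}[label=(\alph*)]
\item For some function $\hat k$, the procedure $K^*$ selects the $\hat k(Z)$
  variables with the largest $|Z_j|$.
\item Let $p\to\infty$ with $v/p\to\p_\Lambda(W_1<-t)$ for some $t>0$. Define
  $u$ by $\p_0(|Z_1|>u)=\p_0(W_1>t)$. Then
  \[
  \frac{\Pow(K)}{\pi p}\to\p_\mu(W_1>t),\qquad
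  \liminf\frac{\Pow(K^*)}{\pi p}\ge\{1-2\Phi(-u-t)\}\,\p_\mu(|Z_1|>u).
  \]
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:orth}. Here the optimal improvement is an
ordinary thresholding rule. Up to the factor in braces, it has at least the
power of the $z$-test with the base procedure's false positive rate. For
$\mu=3$ and $t=2.5$ we have $u\approx2.97$. The base procedure has limiting
power $\Phi(0.5/\sqrt2)^2+\Phi(-5.5/\sqrt2)^2\approx0.41$, and the lower bound
for $K^*$ is about $0.51$.

\subsection{PFER control in a general design}

If only the PFER is to be preserved, the variables can be treated separately and
no optimization is needed. Let $n>p$. Let the base procedure attach a sign to
each discovery, so that it reports labels $d_j\in\{-1,0,1\}$. Put
$Z_j=\bX_j^\top\bY$ and define
\[
S_j=\begin{cases}
(\bX_{-j}^\top\bY,\|\bY\|^2)&\text{in the fixed-X linear model,}\\
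\bX_{-j}^\top\bY&\text{in the same model with $\sigma$ known,}\\
(\bY,\bX_{-j},\bX^\top\bX)&\text{in the model-X setting.}
\end{cases}
\]
When $j$ is null, the conditional law $Q_j(\cdot\mid S_j)$ of the data is known.
For each $j$, proceed as follows.
\begin{enumerate}
\item Draw $M$ independent data sets from $Q_j(\cdot\mid S_j)$.
\item Run the base procedure independently on each of them and on the real data,
  and record the $M+1$ labels of variable $j$.
\item Reassign these labels to the $M+1$ data sets so that they are
  non-decreasing in $Z_j$, breaking ties at random. Report the label $\hat d_j$
  given to the real data.
\end{enumerate}
This is a Monte Carlo form of the monotone rearrangement of \citet{kr56}. The
conditioning is of the kind used by \citet{cfjl18} and \citet{lfl22}.

\begin{proposition}\label{prop:pfer}
For every $M\ge1$ the following hold.
\begin{enumerate}[label=(\alph*)]
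\item If $j$ is null, $\hat d_j$ has the same law as $d_j$. The PFER thus equals
  that of the base procedure. In the model-X setting this holds for every
  response model.
\item In the Gaussian linear model with $\beta_j\ne0$, the gain
  $\Gamma_j=\p(\hat d_j=\operatorname{sign}\beta_j)-\p(d_j=\operatorname{sign}\beta_j)$
  is non-negative.
\end{enumerate}
In the Gaussian linear model, $\hat d_j$ converges almost surely to a function of
the data as $M\to\infty$. Suppose further that $\bX$ is fixed and $\sigma$ is
known. Let $\mu_j>0$ be $|\beta_j|$ divided by its least-squares standard error.
Let $\rho_j$ be the probability that two independent runs of the base procedure
on the same data disagree about whether $d_j=\operatorname{sign}\beta_j$. Then
\begin{equation}\label{eq:gain}
\lim_{M\to\infty}\Gamma_j\ \ge\ \frac{\rho_j}{4}\big(1-e^{-\mu_j\rho_j}\big).
\end{equation}
\end{proposition}

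The proof is in Appendix~\ref{app:pfer}. The bound \eqref{eq:gain} involves the
dimension, the design and the base procedure only through $\mu_j$ and $\rho_j$.
It shows that run-to-run variability can always be converted into power.

\section{Discussion}

For variable selection with continuous data, randomization is a computational
convenience. In the settings of Theorems~\ref{thm:main} and~\ref{thm:mx},
whatever error rates and power a randomized procedure achieves, a deterministic
procedure achieves too. In the linear model it does strictly better. The factor
$1/\eta$ of frequency thresholding, and any power lost by averaging e-values,
come from those particular aggregation rules.

\paragraph{Future work}
The main open problem is to find an efficient lossless algorithm for the FDR or
the FDX. We have also not shown that $K^*$ is insensitive to small changes in
the data, and the regularity of its decision regions is unknown. Finally, the
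proofs use continuity of the data. Discrete covariates, such as genotypes, call
for an approximate version of Theorem~\ref{thm:mx}.

\appendix

\section{More details on Lasso knockoffs}

\subsection{Proof of Corollary~\ref{cor:fixedx}}
\label{app:fixedx}

We verify \eqref{eq:undecided} with $A_j=[p]\setminus\{j\}$. Fixed-X knockoffs
satisfy $\tX^\top\tX=\bX^\top\bX$ and
$\bX^\top\tX=\bX^\top\bX-\operatorname{diag}(s)$. The Gram matrix $G$ of
$[\bX\ \tX]$ is positive definite, and it has eigenvector $e_j-e_{j+p}$ with
eigenvalue $s_j>0$.

Choose $b\in(0,\infty)^{2p}$ with $b_j=b_{j+p}$ and $b_k>b_{k+p}$ for $k\ne j$.
Choose $\bY_0$ outside the column space of $[\bX\ \tX]$ with
$[\bX\ \tX]^\top\bY_0=Gb+\lambda\one$. For $\bY$ near $\bY_0$, the Lasso solution
is $G^{-1}([\bX\ \tX]^\top\bY-\lambda\one)$. Hence
\[
W_j=(\bX_j-\tX_j)^\top\bY/s_j,\qquad W_k>|W_j|\quad(k\ne j).
\]
Both filters return $[p]$ if $W_j>0$ and $[p]\setminus\{j\}$ if $W_j<0$. The
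vector $(\bX^\top\bY,\|\bY\|^2,\tX^\top\bY)$ has a positive density near its
value at $\bY_0$. So both signs of $W_j$ have positive conditional probability
for $Z$ in a nonempty open set. \qed

\subsection{Proof of Theorem~\ref{thm:strict}(b)}
\label{app:C}

For $v$-knockoffs take $A=\varnothing$. For knockoff+ take any $A\not\ni j$ of
size $\lceil1/\alpha\rceil$. Let $B=A\cup\{j\}$. The first two rows of the data
equal $\xi$, and we fill in the others.

Give row 3 the response $1$ and all later rows the response $0$. Choose the
covariates in row 3 so that $\bX_k^\top\bY=2\lambda\one\{k\in B\}$ for all $k$.
In the next $|B|$ rows, let the columns in $B$ form the matrix $tI$, and choose
the other columns so that $\bX_k^\top\bX_B=0$ for $k\notin B$. Set any remaining
rows to zero. Then $\bX_B^\top\bX_B=t^2I+C$, where $C$ does not depend on $t$.
Take $t$ large, and consider two values of the knockoff matrix.
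\begin{itemize}
\item Let $\tX=0$. The Lasso optimality conditions hold with active set $B$ and
  coefficients $\lambda(t^2I+C)^{-1}\one>0$. All other columns are orthogonal to
  the residual. The filter returns $B$.
\item Let $\tX_j=2\bX_j$ and $\tX_k=0$ for $k\ne j$. Put
  $c=\lambda(t^2I+C)^{-1}(\one+e_j/2)$. The optimality conditions hold with
  coefficient $c_k$ on $\bX_k$ for $k\in A$, and $c_j/2$ on $\tX_j$. The residual
  has inner product $\lambda/2$ with $\bX_j$, and zero with the other inactive
  columns. As $t\to\infty$, $W_k\sim\lambda/t^2$ for $k\in A$ and
  $W_j\sim-3\lambda/(4t^2)$. The filter returns $A$.
\end{itemize}
In both cases the active columns are linearly independent, the active
coefficients are nonzero, and the inactive constraints are strict. Under small
changes of $(\bX,\bY,\tX)$, the solution therefore stays unique, keeps its
support and varies continuously. The output of the filter does not change. Since
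the conditional density of $\tX$ is locally bounded below, (C) follows. \qed

\section{Proofs of the model-X results}

\subsection{Proof of Theorem~\ref{thm:mx}}
\label{app:mx}

Write $z=(\bm x,\bm y)$, and let $x_i\in\R^p$ be the $i$-th row of $\bm x$. Let
$\mathrm dz$ denote the product of Lebesgue measure in $\bm x$ and
$\nu^{\otimes n}$ in $\bm y$. We have
$\Pow(K')=\sum_A\int K'(A\mid z)G_A(z)\,m(\mathrm dz)$, where
\[
G_A(z)=\int U(A,\beta)\prod_{i=1}^nf_0(y_i\mid x_i^\top\beta)\,\Lambda(\mathrm d\beta).
\]
Suppose that a solution is not deterministic. Take $A,B,E$ for it as in
\eqref{eq:E}, and put $G=G_B-G_A$.

\paragraph{Step 1: a mixed derivative of $G$ is nonzero almost everywhere.}
Let $\mathcal D=\partial^p/\partial x_{11}\cdots\partial x_{1p}$, and write
$f_0^{(k)}$ for the $k$-th derivative of $f_0(y\mid t)$ in $t$. Then
\[
\mathcal DG(z)=\int f_0^{(p)}(y_1\mid x_1^\top\beta)
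\prod_{i\ge2}f_0(y_i\mid x_i^\top\beta)\,\kappa(\mathrm d\beta),
\]
where
\[
\kappa(\mathrm d\beta)=\{U(B,\beta)-U(A,\beta)\}\,\beta_1\cdots\beta_p\,
\Lambda(\mathrm d\beta).
\]
The factor multiplying $\Lambda$ is a nonzero polynomial, and $\Lambda$ has a
nonzero absolutely continuous part. So $\kappa$ is a nonzero signed measure with
compact support, and some moment $\int\beta^\gamma\dd\kappa$ is nonzero.

For $\nu$-almost every $y$, we have $f_0^{(k)}(y\mid0)\ne0$ for all $k\ge0$. In
the Gaussian case this excludes only the roots of the Hermite polynomials. In
the logistic case, each derivative is a nonzero polynomial with integer
coefficients, evaluated at the transcendental number $1/(1+e^{-1})$.
Consequently, for almost every $\bm y$,
\[
\partial_{x_1}^\gamma\mathcal DG(0,\bm y)
=f_0^{(p+|\gamma|)}(y_1\mid0)\prod_{i\ge2}f_0(y_i\mid0)\int\beta^\gamma\dd\kappa\ne0.
\]
The function $f_0(y\mid\cdot)$ is holomorphic in a strip around the real line
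and $\kappa$ has compact support, so $\mathcal DG(\cdot,\bm y)$ is real
analytic. Being nonzero, it vanishes only on a null set. By Fubini's theorem,
$\mathcal DG\ne0$ almost everywhere.

\paragraph{Step 2: the transfer.}
Since $\mathcal DG$ is continuous, there is a bounded open box $Q$ on which it
has a constant nonzero sign, with $m(E\cap Q)>0$. For a binary response, $\bm y$
is constant on $Q$. Shrink $E$ so that $E\subset Q$ and
$\bar q(z):=\prod_iq(x_i)$ is bounded away from zero on $E$.

For $s\in\R^p$, let $z+s$ denote $z$ with $s$ added to the first row $x_1$. For
small $r>0$, the set
$F=\{z:z+rs\in E\text{ for all }s\in\{0,1\}^p\}$ has positive measure. Define on
$E$ the bounded function
\[
\delta(z)=\frac1{\bar q(z)}\sum_{s\in\{0,1\}^p}(-1)^{p-|s|}\one_F(z-rs),
\]
and set $\delta=0$ elsewhere. Write $\Delta_j\ell(z)=\ell(z+re_j)-\ell(z)$. For
every $\ell\in L^1(m)$,
\begin{equation}\label{eq:diff}
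\int\delta\,\ell\dd m=\int_F\Delta_1\cdots\Delta_p\ell(z)\dd z.
\end{equation}

First take $\ell=\prod_if(y_i\mid x_i)$ for a response model in which some $j$
is null, using a version of $f$ that does not depend on coordinate $j$. Then
$\Delta_j\ell=0$, so $\E_P\delta=0$. By \eqref{eq:transfer}, transferring a small
multiple of $\delta$, of either sign, preserves feasibility.

Next take $\ell=G$. For $z\in F$, the cube $z+[0,r]^p$ lies in $Q$, and
\[
\Delta_1\cdots\Delta_pG(z)=\int_{[0,r]^p}\mathcal DG(z+s)\dd s.
\]
Hence $\int\delta G\dd m\ne0$ by \eqref{eq:diff}. One of the two signs strictly
increases $\Pow$, which is a contradiction.

Every solution is thus deterministic, and Lemma~\ref{lem:lp} gives uniqueness.
Permuting the observations before applying a procedure changes neither the
constraints nor the objective. By uniqueness, the solution is invariant under
such permutations. \qed

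\subsection{Proof of Theorem~\ref{thm:strict}(a)}
\label{app:strict}

Fix $j$. By (C), each $\xi$ lies in a bounded open box $I$ for which there are a
nonempty open set $O$, a set $A\not\ni j$ and $\varepsilon>0$ such that
\[
K(A\mid z)\ge\varepsilon\quad\text{and}\quad K(A\cup\{j\}\mid z)\ge\varepsilon
\qquad\text{for }z\in I\times I\times O.
\]
(If $n=2$, omit $O$ throughout.) Countably many such boxes cover the space of
one observation. For each box, choose a countable subset of $C_c^1(I)$ that is
dense in the $C^1$ norm. For each $\varphi$ in this subset, put
$\chi(x,y)=\partial_j\varphi(x,y)/q(x)$, where $\partial_j$ differentiates in
the $j$-th covariate. The function $\chi$ is bounded and supported in $I$, and
\[
\E_P\chi=\iint f(y\mid x)\,\partial_j\varphi(x,y)\dd x\,\nu(\mathrm dy).
\]
The density $f$ is locally integrable. So these means all vanish if and only if
$\partial_jf=0$ in the sense of distributions, that is, if and only if $j$ is
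null.

Enumerate the countably many tuples $(j,I,O,A,\varepsilon,\chi)$ obtained in
this way, over all $j$, by $l=1,2,\ldots$. Set
\[
\delta_l(z)=c_l\,\chi_l(\xi_1)\chi_l(\xi_2)\,\one_{O_l}(\xi_3,\ldots,\xi_n),
\]
with $c_l>0$ so small that $|\delta_l|\le2^{-l}\varepsilon_l$. Transfer every
$\delta_l$ from $A_l$ to $A_l\cup\{j_l\}$. Transfer $l$ changes any entry
$K(A\mid z)$ by at most $2^{-l}K(A\mid z)$, so the result $K'$ is a procedure.
Under every response model,
\[
\E_P\delta_l=c_l\,(\E_P\chi_l)^2\,P\{(\xi_3,\ldots,\xi_n)\in O_l\}\ge0,
\]
with equality when $j_l$ is null. By \eqref{eq:transfer}, $K'$ dominates $K$
under every response model, and it increases $\E_PT$ by $\sum_l\E_P\delta_l$. If
$f>0$, every $O_l$ has positive probability. If also some variable is non-null,
then some $\E_P\chi_l\ne0$, and the sum is positive. Apply Theorem~\ref{thm:mx}
to $K'$. \qed

\section{Proofs of the propositions}

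\subsection{Proof of Proposition~\ref{prop:onesided}}
\label{app:onesided}

Clearly $K$ has the two properties. Consider any procedure that has them. For
$\theta_1>0\ge\theta_2$, it selects variable 1 with probability at least
$\alpha$. By continuity this also holds at $\theta=0$, where
$\p(\hS\ne\varnothing)=\mathrm{FDR}\le\alpha$. Hence $\hS=\{2\}$ has probability
zero at $\theta=0$, and so at every $\theta$. The same holds for $\hS=\{1\}$.

The entire function $F(\theta)=\p_\theta(\hS=\{1,2\})-\alpha$ is therefore
non-positive on the negative quadrant and non-negative on the other three.
Suppose that $F\not\equiv0$, and write $F=\theta_1^kH$ with $H$ entire and
$H(0,\cdot)\not\equiv0$. Crossing the axis $\theta_1=0$ at a point with
$\theta_2<0$ and $H\ne0$ shows that $k$ is odd. Crossing at such a point with
$\theta_2>0$ shows that $k$ is even. Thus $F\equiv0$, and by completeness the
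procedure is $K$. \qed

\subsection{Proof of Proposition~\ref{prop:orth}}
\label{app:orth}

\paragraph{Proof of (a)}
We use the ranking argument of \citet{bg52}; see also \citet{rosset22}. Program
\eqref{eq:lp} is invariant under permutations and sign changes of the
coordinates. By uniqueness, $K^*$ selects the variables whose ranks lie in a set
$I$ that depends only on the sorted values $a_1>\cdots>a_p$ of the $|Z_j|$.

Fix $\beta$ and condition on these values. The set $R$ of ranks held by the
non-nulls has probability proportional to
\[
w(R)=\sum_{\phi}\prod_{j:\beta_j\ne0}\cosh(\beta_ja_{\phi(j)}),
\]
where $\phi$ runs over the bijections from the non-nulls to $R$. Suppose that
$k<l$, $k\notin I$ and $l\in I$. Let $I'$ be $I$ with $l$ replaced by $k$. Pair
each $R$ that contains $k$ but not $l$ with the set $R'$ obtained by replacing
$k$ by $l$. Then $w(R)\ge w(R')$, and
\[
|R\cap I'|=|R'\cap I|=|R\cap I|+1=|R'\cap I'|+1.
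\]
Sets $R$ outside these pairs meet $I$ and $I'$ equally. So $I'$ yields
stochastically more true discoveries than $I$, and it has the same size.
Repeating the exchange shows that selecting the top $|I|$ ranks dominates $K^*$
at every $\beta$. That rule also solves \eqref{eq:lp}, so it equals $K^*$.

\paragraph{Proof of (b)}
Under $\Lambda$ the $W_j$ are i.i.d., with a continuous and strictly increasing
distribution function. Hence $\tau\to t$ in probability, which gives the first
limit.

For the second it suffices to exhibit a feasible procedure. Condition on
$N=\{j:W_j\le-\tau\}$ and on $(W_j)_{j\in N}$, which determine $\tau$. For fixed
$\beta$, the pairs $(Z_j,\widetilde Z_j)$ with $j\notin N$ are then independent,
each conditioned on $W_j>-\tau$. Treating $\tau$ as a constant, define
$u'(\tau)$ and $u(\tau)$ by
\[
\p_0\big(|Z_1|>u'(\tau),\,W_1>-\tau\big)=\p_0(W_1>\tau)=\p_0\big(|Z_1|>u(\tau)\big).
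\]
Select $\{j\notin N:|Z_j|>u'(\tau)\}$. Each null has the same conditional
selection probability as under $K$. The likelihood ratio is proportional to
$\cosh(\beta_j|Z_j|)$, so by the Neyman--Pearson lemma each non-null has at
least the same conditional selection probability. By conditional independence,
this procedure dominates $K$ at every $\beta$.

Since $u'(\tau)\le u(\tau)$, it selects every $j$ with $|Z_j|>u(\tau)$ and
$|\widetilde Z_j|<u(\tau)+\tau$. Letting $\tau\to t$ gives the bound. \qed

\subsection{Proof of Proposition~\ref{prop:pfer}}
\label{app:pfer}

In each of the three settings, the linear-model likelihood equals a function of
$S_j$ times $\exp(\beta_jZ_j/\sigma^2)$, up to a factor that does not involve
the unknown parameters. So the conditional law of the data given $S_j$ has
density proportional to $\exp(\beta_jZ_j/\sigma^2)$ with respect to $Q_j$. In
the model-X setting, if $j$ is null under any response model, the likelihood is
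a function of $S_j$ and the conditional law is $Q_j$ itself.

Condition on $S_j$ and on the unordered collection of the $M+1$ pairs (data set,
label). If $j$ is null, each pair is equally likely to be the real one.
Reassigning the labels then leaves the law of the real label unchanged, which
proves (a). In the linear model, a pair is the real one with probability
proportional to $\exp(\beta_jZ_j/\sigma^2)$. Sorting puts the labels equal to
$\operatorname{sign}\beta_j$ on the most probable pairs, which proves (b).

Let $F_j$ be the distribution function of $Z_j$ under $Q_j(\cdot\mid S_j)$. In
the linear model it is almost surely continuous, because $n>p$. Put
$\alpha_j^\pm=Q_j(d_j=\pm1\mid S_j)$. By the strong law of large numbers,
$\hat d_j$ converges almost surely to
\[
\one\{F_j(Z_j)>1-\alpha_j^+\}-\one\{F_j(Z_j)<\alpha_j^-\}.
\]

It remains to prove \eqref{eq:gain}. By symmetry, let $\beta_j>0$. The
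least-squares $z$-statistic $\zeta\sim\mathcal N(\mu_j,1)$ is independent of
$S_j$, and it is increasing in $Z_j$ given $S_j$. The limiting rule reports $+1$
according to $\Pi^*=\one\{\zeta>c\}$, where $c=c(S_j)$. Let
$\Pi=\p(d_j=1\mid\text{data})$. On the event $c=\pm\infty$ we have $\Pi=\Pi^*$
almost surely, and this event contributes nothing below.

Under $Q_j$, the variables $\Pi$ and $\Pi^*$ have the same mean. Changing
measure gives $\E[(\Pi^*-\Pi)e^{-\mu_j(\zeta-c)}\mid S_j]=0$. Therefore
\[
\lim_M\Gamma_j=\E[\Pi^*-\Pi]
=\E\big[(\Pi^*-\Pi)\big(1-e^{-\mu_j(\zeta-c)}\big)\big].
\]
Both factors have the sign of $\zeta-c$, and $|\Pi^*-\Pi|\ge\Pi(1-\Pi)$. Hence
\[
\lim_M\Gamma_j\ge(1-e^{-\mu_j\rho_j})\,
\E\big[\Pi(1-\Pi)\one\{|\zeta-c|>\rho_j\}\big].
\]
Finally, $\E[\Pi(1-\Pi)]=\rho_j/2$, $\Pi(1-\Pi)\le1/4$, and
$\p(|\zeta-c|\le\rho_j)\le2\rho_j/\sqrt{2\pi}\le\rho_j$. The last expectation is
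thus at least $\rho_j/4$. \qed

\end{document}
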